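# A Cheeger-type proof of the Melas bound for the Heisenberg Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík, Ruszkowski and Weidl improved the sharp Berezin inequality for the Dirichlet Heisenberg Laplacian by a negative term of order $\lambda^2$. We give a short, self-contained proof that uses no geodesics, boundary layers or Hardy inequalities. The remainder comes from applying the $L^1$ Poincaré inequality to one explicit function. Our constant is larger than theirs for every domain and depends only on the volume.

## 1. Introduction

### Setting

The Heisenberg group is $\mathbb R^3$ with the product
$$x\cdot y=\bigl(x_1+y_1,\ x_2+y_2,\ x_3+y_3-\tfrac12(x_1y_2-x_2y_1)\bigr).$$
Left and right translations preserve Lebesgue measure. Put
$$X_1=\partial_{x_1}+\tfrac{x_2}{2}\partial_{x_3},\qquad X_2=\partial_{x_2}-\tfrac{x_1}{2}\partial_{x_3},\qquad \nabla_{\mathbb H}=(X_1,X_2).$$

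A Lipschitz curve $\gamma$ is *horizontal* if $\gamma_3'=\frac12(\gamma_2\gamma_1'-\gamma_1\gamma_2')$. Its length is $\int(\gamma_1'^2+\gamma_2'^2)^{1/2}dt$. The Carnot–Carathéodory distance $d(x,y)$ is the infimum of the lengths of horizontal curves from $x$ to $y$. It is a left-invariant metric, and by scaling its balls have volume
$$|B_r(x)|=b\,r^4,\qquad b:=|B_1(0)|\in(0,\infty).$$

Let $\Omega\subset\mathbb R^3$ be open, with volume $V=|\Omega|\in(0,\infty)$. Let $A(\Omega)=-X_1^2-X_2^2$ be the operator in $L^2(\Omega)$ defined by closing the form
$$a[u]=\int_\Omega|\nabla_{\mathbb H}u|^2\,dx,\qquad u\in C_c^\infty(\Omega),$$
and let $\mathcal D$ be its form domain. Its spectrum is discrete (see the note after Lemma 1). We write $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues and
$$T(\lambda)=\operatorname{Tr}(A(\Omega)-\lambda)_-=\sum_j(\lambda-\lambda_j)_+ .$$

### Known results

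Hansson and Laptev [HL] proved that $T(\lambda)\le V\lambda^3/96$ and that the constant $1/96$ is sharp. The following improvement is the main theorem of [KRW1]. Throughout, we refer to the arXiv version of that paper.

**Theorem A** (Kovařík–Ruszkowski–Weidl [KRW1, Theorem 2.1]). *Let $\Omega$ be a bounded domain with in-radius $R=\sup_{x\in\Omega}d(x,\partial\Omega)$. For all $\lambda>0$,*
$$T(\lambda)\le\max\Bigl\{0,\ \frac{V}{96}\lambda^3-\frac{b^2R^6}{3\cdot2^9\,V}\lambda^2\Bigr\}.\tag{1}$$

The proof in [KRW1] adapts the boundary-layer method of Kovařík and Weidl [KW]. I know of no other approach to (1), and of no stronger bound for general domains. Remainders of higher order are known if $\Omega$ satisfies a Hardy inequality [KRW1, Section 5], and for certain cylinders [KRW2]. Those results need extra hypotheses and are not treated here.

For the Euclidean Laplacian, a correction of this type is due to Melas [M]. Euclidean corrections that depend only on the volume were found by Frank, Larson and Pfeiffer [FLP], with an exponentially small gain, and by Wang and Xie [WX], with a gain of Melas's order. Their methods differ from ours.

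### What is new

Let $h$ be the horizontal Cheeger constant of $\Omega$, defined as the largest constant such that
$$h\int_\Omega|w|\,dx\le\int_\Omega|\nabla_{\mathbb H}w|\,dx\tag{2}$$
for all real (Euclidean) Lipschitz functions $w$ with compact support in $\Omega$.

**Theorem B.** *For every open set $\Omega$ of volume $V\in(0,\infty)$ and all $\lambda>0$,*
$$T(\lambda)\le\frac{V\lambda^3}{96}\cdot\frac{\lambda}{\lambda+h^2/4}\tag{3}$$
*and*
$$T(\lambda)\le\max\Bigl\{0,\ \frac{V}{96}\lambda^3-\frac{\sqrt{2bV}}{3\cdot2^9}\lambda^2\Bigr\}.\tag{4}$$

**Theorem B implies Theorem A.** A curve that leaves $\Omega$ meets $\partial\Omega$. Hence, for $x\in\Omega$, the ball of radius $d(x,\partial\Omega)$ about $x$ lies in $\Omega$. This gives $bR^4\le V$, and so
$$\frac{b^2R^6}{V}=\frac{\sqrt b\,(bR^4)^{3/2}}{V}\le\sqrt{bV}.$$
Thus the coefficient of the remainder in (4) is at least $\sqrt2$ times that in (1). ∎

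The main contribution is the proof. The two lemmas in Section 2 use known techniques, and we prove both in full. The new argument is in Section 3.

## 2. Two lemmas

The first lemma restates the diagonalisation behind the Hansson–Laptev bound. It uses only Plancherel's theorem and the spectrum of the harmonic oscillator.

**Lemma 1.** *For each $\lambda>0$ there are a separable Hilbert space $\mathcal H$ and a measurable map $e:\mathbb R^3\to\mathcal H$ such that $\|e(x)\|=1$ for all $x$, and*
$$\lambda\int_\Omega|u|^2dx-a[u]\le\frac{\lambda^3}{96}\,\Bigl\|\int_\Omega u(x)e(x)\,dx\Bigr\|^2\qquad\text{for all }u\in\mathcal D.\tag{5}$$

*Proof.* In the volume-preserving coordinates $(s,y,z)=(x_1,x_2,x_3-\frac12x_1x_2)$ we have $X_1=\partial_s$ and $X_2=\partial_y-s\partial_z$. The Fourier transform in $(y,z)$ therefore turns $-X_1^2-X_2^2$ into the shifted oscillator $-\partial_s^2+(\tau s-\eta)^2$.

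For $\tau\ne0$ this oscillator has the eigenvalues $(2k+1)|\tau|$, $k\in\mathbb N_0$. It has the orthonormal eigenbasis $\varphi_{k,\tau}(s-\eta/\tau)$, where the $\varphi_{k,\tau}$ are the real, rescaled Hermite functions. Put
$$\psi_x(k,\eta,\tau)=\frac1{2\pi}\exp\bigl(-i(\eta y+\tau z)\bigr)\,\varphi_{k,\tau}(s-\eta/\tau).$$
For $u\in C_c^\infty(\Omega)$, Plancherel's theorem and the eigenfunction expansion give
$$\lambda\int|u|^2dx-a[u]=\sum_{k\ge0}\iint\bigl(\lambda-(2k+1)|\tau|\bigr)\Bigl|\int u(x)\psi_x(k,\eta,\tau)\,dx\Bigr|^2d\eta\,d\tau.\tag{6}$$

Let $\mathcal H=L^2(\mathbb N_0\times\mathbb R^2)$ and define
$$e(x)(k,\eta,\tau)=(96/\lambda^{3})^{1/2}\bigl(\lambda-(2k+1)|\tau|\bigr)_+^{1/2}\,\psi_x(k,\eta,\tau).$$
Since $\int|\psi_x|^2d\eta=|\tau|/(4\pi^2)$ for every $x$,
$$\|e(x)\|^2=\frac{24}{\pi^2\lambda^3}\sum_{k\ge0}\int_{\mathbb R}\bigl(\lambda-(2k+1)|\tau|\bigr)_+|\tau|\,d\tau=\frac8{\pi^2}\sum_{k\ge0}\frac1{(2k+1)^2}=1 .$$
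Replacing $\lambda-(2k+1)|\tau|$ by its positive part in (6) gives (5) for $u\in C_c^\infty(\Omega)$. Since $V<\infty$, both sides of (5) are continuous in the form norm. Hence (5) holds on $\mathcal D$. ∎

*Note.* By (5) and Bessel's inequality, $\sum_j(\lambda-a[u_j])\le V\lambda^3/96$ for every finite orthonormal family $(u_j)$ in $\mathcal D$. So the spectral subspace of $A(\Omega)$ for $[0,\lambda/2]$ is finite-dimensional for every $\lambda$, and the spectrum is discrete.

The second lemma is proved by the translation-averaging argument of Coulhon and Saloff-Coste [CS].

**Lemma 2.** $h\ge\bigl(b/(2V)\bigr)^{1/4}$.

*Proof.* Choose $r$ with $br^4=2V$. We must prove (2) with $1/r$ in place of $h$. By mollification we may assume $w\in C_c^\infty(\Omega)$. Extend $w$ by zero.

For $g\in B_r(0)$, take a horizontal curve $\gamma$ from $0$ to $g$ of length less than $r$. Then
$$\frac{d}{dt}\,w(x\cdot\gamma(t))=\gamma_1'(t)\,(X_1w)(x\cdot\gamma(t))+\gamma_2'(t)\,(X_2w)(x\cdot\gamma(t)).$$
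Integrate in $t$ and $x$. Since right translations preserve measure,
$$\int_{\mathbb R^3}|w(x\cdot g)-w(x)|\,dx\le r\int|\nabla_{\mathbb H}w|\,dx .$$
Now integrate over $g\in B_r(0)$, a set of volume $2V$, and substitute $y=x\cdot g$:
$$\iint_{d(x,y)<r}|w(y)-w(x)|\,dx\,dy\le 2Vr\int|\nabla_{\mathbb H}w|\,dx .$$
On the left, keep only the pairs with exactly one point in $\Omega$. By symmetry they contribute
$$2\int_\Omega|w(x)|\,|B_r(x)\setminus\Omega|\,dx\ge2V\int_\Omega|w|\,dx .$$
Dividing by $2Vr$ proves the lemma. ∎

## 3. Proof of Theorem B

**Step 1: the chain rule.** Let $U$ map $\Omega$ into a finite-dimensional Hilbert space, with components in $\mathcal D$. Put $\rho(x)=\|U(x)\|$ and $\|\nabla_{\mathbb H}U\|^2=\|X_1U\|^2+\|X_2U\|^2$. We claim that, for $t\in\{0,1\}$,
$$h\int_\Omega|\rho^2-2t\rho|\,dx\le2\Bigl(\int_\Omega(\rho-t)^2dx\Bigr)^{1/2}\Bigl(\int_\Omega\|\nabla_{\mathbb H}U\|^2dx\Bigr)^{1/2}.\tag{7}$$

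Both sides are continuous in the form norm, so we may assume that the components of $U$ lie in $C_c^\infty(\Omega)$. Then $w=\rho^2-2t\rho$ is Lipschitz with compact support in $\Omega$. The triangle inequality gives $|X_i\rho|\le\|X_iU\|$ almost everywhere, so
$$|\nabla_{\mathbb H}w|\le2\,|\rho-t|\,\|\nabla_{\mathbb H}U\|.$$
Now (7) follows from (2) and the Cauchy–Schwarz inequality.

**Step 2: proof of (3).** Let $v_j$ be real orthonormal eigenfunctions for the $\lambda_j$, and take $e$ from Lemma 1. Define
$$c_j=\int_\Omega v_j\,e\,dx\in\mathcal H,\qquad S=\sum_{\lambda_j<\lambda}\|c_j\|^2,\qquad U(x)=\sum_{\lambda_j<\lambda}v_j(x)\,c_j,\qquad\rho=\|U\|.$$
Summing (5) over $u=v_j$ with $\lambda_j<\lambda$ gives
$$T(\lambda)\le\frac{\lambda^3}{96}\,S.\tag{8}$$

The $v_j$ are orthogonal both in $L^2$ and for the form $a$. Therefore
$$\int_\Omega\rho^2dx=S,\qquad\int_\Omega\|\nabla_{\mathbb H}U\|^2dx=\sum_{\lambda_j<\lambda}\lambda_j\|c_j\|^2\le\lambda S .$$
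Since $\|e\|=1$, we also have
$$\int_\Omega\rho\,dx\ge\Bigl|\int_\Omega\langle U,e\rangle\,dx\Bigr|=S .$$
It follows that
$$\int_\Omega(2\rho-\rho^2)\,dx\ge S,\qquad\int_\Omega(\rho-1)^2dx\le V-S .$$

Inserting these bounds into (7) with $t=1$ gives
$$hS\le2\sqrt{V-S}\,\sqrt{\lambda S}.$$
Hence $h^2S\le4\lambda(V-S)$, which also holds trivially if $S=0$. Equivalently,
$$S\le\frac{V\lambda}{\lambda+h^2/4}.$$
Together with (8), this proves (3).

**Step 3: proof of (4).** Put $\mu=h^2/4$. Taking $U=v_1$ and $t=0$ in (7) gives Cheeger's inequality $\mu\le\lambda_1$. So $T(\lambda)=0$ for $\lambda\le\mu$. For $\lambda>\mu$, (3) gives
$$T(\lambda)\le\frac{V\lambda^3}{96}\Bigl(1-\frac{\mu}{\lambda+\mu}\Bigr)\le\frac{V\lambda^3}{96}\Bigl(1-\frac{\mu}{2\lambda}\Bigr)=\frac{V}{96}\lambda^3-\frac{2Vh^2}{3\cdot2^9}\lambda^2 .$$
By Lemma 2, $2Vh^2\ge\sqrt{2bV}$. This proves (4), and with it Theorem A. ∎

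## 4. Remarks

**Comparison with the earlier proof.** Bessel's inequality says $S\le V$, and with (8) this is the Hansson–Laptev bound. As in [KW] and [KRW1], we gain by bounding the defect $V-S$ from below. The underlying reason is also taken from those papers: $U$ satisfies the Dirichlet condition and has controlled energy, so it cannot be too close to a field of unit vectors.

To make this quantitative, [KRW1] uses:

- explicit formulas for the geodesics, and the resulting polar coordinates;
- the Jacobian of these coordinates and its monotonicity;
- a lower bound for the volume of a boundary layer;
- a weighted one-dimensional Hardy inequality along geodesics;
- an optimised layer width, whose admissibility is checked using the numerical bound $b\le1$.

Here all of this is replaced by Lemma 2 and the test function $2\rho-\rho^2$. The use of the chain rule and Cauchy–Schwarz in (7) is Cheeger's device [C] when $t=0$. When $t=1$, it is in the spirit of the Modica–Mortola bound for the cost of a transition layer [MM].

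**Eigenvalue sums.** The corollary to Theorem A in [KRW1] also follows, with a better constant. By convexity and $2^{-1/3}<4/5$, we have $(1+\sigma)^{-1/3}\le1-\sigma/5$ for $0\le\sigma\le1$. Apply this to (3) with $\sigma=\mu/\lambda$, and recall that $T(\lambda)=0$ for $\lambda\le\mu$. This gives
$$n\lambda-\sum_{j=1}^n\lambda_j\le T(\lambda)\le\frac V{96}\Bigl(\lambda-\frac{h^2}{20}\Bigr)_+^3 .$$
Choosing $\lambda=h^2/20+(32n/V)^{1/2}$ yields
$$\sum_{j=1}^n\lambda_j\ge\frac{8\sqrt2}{3}\,V^{-1/2}n^{3/2}+\frac{h^2}{20}\,n .$$
By Lemma 2 and $bR^4\le V$, we have $h^2/20\ge b^2R^6/(20\sqrt2\,V^2)$. The corresponding coefficient in [KRW1] is $b^2R^6/(48V^2)$.
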